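# Optimal Quicksort for a Given Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Multi-pivot quicksort* splits its input around several pivots, which may be drawn from a sample. For two pivots and no sampling, Aumüller and Dietzfelbinger showed that the least possible average comparison count is $1.8\,n\ln n+O(n)$. We fix only the sample size $k$ and optimize over the number of pivots, their ranks in the sample, and the partitioning strategy. For every $k\ge199$ we prove that the minimum is

$$\frac{n\ln n}{H_{2\lceil k/2\rceil}-H_{\lceil k/2\rceil}}+O(n),$$

the cost of classical median-of-$k$ quicksort, and that every fixed choice of two or more pivots has a larger leading term. Some lower bound on $k$ is necessary: dual-pivot quicksort can beat median-of-$k$ if and only if $k\in\{2,4,18\}$ or $6\le k\le16$. Finally, if all $k$ sample elements serve as pivots, the optimal leading coefficient is $1/\ln2+(\rho(\log_2k)+o(1))/\ln k$, for a positive, continuous, periodic function $\rho$.

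## 1. Introduction

Classical quicksort partitions its input around one pivot and sorts the two parts recursively. On a random permutation it makes $2n\ln n+O(n)$ comparisons on average. One way to reduce this number is to take the median of a sample of $k$ elements as the pivot [6, 9, 12]. The leading coefficient then becomes $1/\mu_k$, where

$$\mu_k=H_{2\lceil k/2\rceil}-H_{\lceil k/2\rceil}$$

and $H_n$ is the $n$-th harmonic number. (For even $k$, either middle element may be taken.) Another way is to use several pivots, and to learn during partitioning in which order they are best consulted.

Aumüller and Dietzfelbinger [1] proved that with two pivots the second approach gives the coefficient $1.8$ and no less. Their counting strategy was later shown to be exactly optimal [2]. Aumüller, Dietzfelbinger, and Klaue [3] found asymptotically optimal strategies for any number of pivots. Holmgren, Ischebeck, Krenn, Lesny, and Neininger [5] expressed the optimal coefficient for $k$ pivots as an expectation, gave its value for $k\le6$, and showed that it tends to $1/\ln2$.

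The two approaches can be combined, and it is natural to ask which combination is best. In [1, Section 7.2], the tertiles of a sample are compared with its median for four sample sizes, and the authors ask whether dual-pivot quicksort is inferior to median-of-$k$. Experiments in [3] and the analysis in Wild's thesis [13] suggest that additional pivots save hardly any comparisons. To our knowledge, no lower bound covering all pivot numbers, ranks, and adaptive strategies has confirmed this. The obstacle is that an adaptive strategy can choose among exponentially many search trees to fit the pivots it happens to get.

Our starting point is that the leading coefficient is governed by the *redundancy* of an optimal search tree, that is, the amount by which its cost exceeds the entropy of the partition. Section 2 makes this precise, along known lines. In Section 3 we bound the redundancy by a sum with one term for each part of the partition. Each term measures how far the relative size of the part is from a power of two, and its expectation is controlled by an explicit product. This removes the minimization over trees.

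In Section 4 we prove the main result, Theorem 4.3. *For $k\ge199$, every quicksort algorithm with samples of at most $k$ elements makes at least $n\ln n/\mu_k-O(n)$ comparisons on average, however many pivots it uses.* Median-of-$k$ attains this bound.

In Section 5 we answer the question from [1] for every sample size (Theorem 5.2). *Two pivots can beat median-of-$k$ exactly when $k\in\{2,4,18\}$ or $6\le k\le16$.* For example, the elements of ranks 3 and 5 in a sample of seven give the coefficient $1.5578\ldots$, while the median gives $1.5759\ldots$. Section 6 refines the limit from [5] by its next asymptotic term.

We do not determine the exact sample size from which on median-of-$k$ is optimal among all pivot numbers. Our results place it between 19 and 199.

## 2. Basic Approach to Analyzing Quicksort with a Sample

We write $L=\ln2$, $h(n)=nH_n$, and $x^+=\max(x,0)$. For $1\le t\le N$ we use the standard estimates

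$$\ln\frac{N+1}{t+1}\le H_N-H_t\le\ln\frac{2N+1}{2t+1}\le\ln\frac Nt.\tag{1}$$

The keys are independent and uniform in $(0,1)$. For comparison-based algorithms this is the same as a random permutation.

A *scheme* is a vector $\sigma=(\sigma_0,\dots,\sigma_s)$ of positive integers with $s\ge1$. We put $N=\sum_i\sigma_i$ and call $N-1$ its *sample size*. A partitioning step with scheme $\sigma$ sorts a sample of $N-1$ elements. It takes as pivots the $s$ sample elements of ranks $\sigma_0,\ \sigma_0+\sigma_1,\ \dots,\ \sigma_0+\dots+\sigma_{s-1}$. Every element outside the sample is then classified into one of the $s+1$ groups by comparisons with pivots. These comparisons may be chosen adaptively and interleaved arbitrarily.

The groups, including the unused sample elements, are sorted recursively. Each recursive call receives its group in random order and reuses no earlier comparisons. Subarrays below some constant size are sorted directly. A *$k$-algorithm* is an algorithm of this kind that chooses, before each step, some scheme of sample size at most $k$.

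The pivots cut $(0,1)$ into intervals whose lengths $D=(D_0,\dots,D_s)$ have the Dirichlet distribution $\operatorname{Dir}(\sigma)$. Given $D$, the elements outside the sample fall independently into group $i$ with probability $D_i$. Let $\operatorname{opt}(D)$ be the minimum of $\sum_i d_iD_i$ over all binary search trees on the pivots, where $d_i$ is the depth of the leaf of group $i$. Define

$$\gamma(\sigma)=\mathrm E(\operatorname{opt}(D)),\qquad \eta(\sigma)=\mathrm E\Big(-\sum_iD_i\ln D_i\Big),\qquad \alpha(\sigma)=\frac{\gamma(\sigma)}{\eta(\sigma)}.$$

Let $E_1,E_2,\dots$ be independent standard exponential variables. If $X\sim\operatorname{Beta}(t,N-t)$ and $f\ge0$, then

$$\mathrm E\big(Xf(-\ln X)\big)=\frac tN\,\mathrm E(f(Y)),\qquad\text{where }Y=\sum_{j=t+1}^N\frac{E_j}j.\tag{2}$$

Indeed, weighting the density of $X$ by $x$ gives $\operatorname{Beta}(t+1,N-t)$. This is the law of the $(t+1)$-st smallest of $N$ uniform variables, whose negative logarithm is distributed as $Y$. Since $D_i\sim\operatorname{Beta}(\sigma_i,N-\sigma_i)$, it follows that

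$$\eta(\sigma)=\sum_i\frac{\sigma_i}N(H_N-H_{\sigma_i})=\frac1N\Big(h(N)-\sum_ih(\sigma_i)\Big).\tag{3}$$

For the same $X$ and $0\le x\le1$ we also have

$$N\,\mathrm E\big((x-X)^+\big)=\mathrm E\big((\operatorname{Bin}(N,x)-t)^+\big),\tag{4}$$

because both sides vanish at $x=0$ and have derivative $N\Pr(\operatorname{Bin}(N-1,x)\ge t)$.

Comparing densities shows the following *mixture property*: $\operatorname{Dir}(\sigma)$ is the mixture of the laws $\operatorname{Dir}(\sigma+\mathbf e_i)$ with weights $\sigma_i/N$. Hence $\gamma(\sigma)$ and $\eta(\sigma)$ are the corresponding weighted averages, and

$$\min_i\alpha(\sigma+\mathbf e_i)\le\alpha(\sigma).\tag{5}$$

The next theorem is essentially known; compare [3, 5, 6, 13]. We include a proof that covers our model.

**Theorem 2.1.**

(a) *The least average comparison count of an algorithm that always uses the scheme $\sigma$ is $\alpha(\sigma)\,n\ln n+O(n)$.*

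(b) *Every $k$-algorithm makes at least $\alpha_k^*\,n\ln n-O(n)$ comparisons on average, where $\alpha_k^*$ is the minimum of $\alpha(\sigma)$ over the schemes of sample size $k$.*

*Proof.* Consider one step with scheme $\sigma$ on $n$ elements, with cost $P_n$ and group sizes $n_0,\dots,n_s$. Then $\sum_i(n_i+1)=n+1$. Given all classifications, $D$ has law $\operatorname{Dir}(n_0+1,\dots,n_s+1)$. Applying (3) to this law and averaging gives

$$\mathrm E\Big(h(n+1)-\sum_ih(n_i+1)\Big)=(n+1)\,\eta(\sigma).\tag{6}$$

For the lower bounds, fix an element outside the sample. Condition on the sample, the groups of all other elements, and the random choices of the algorithm. The comparisons involving this element then form a decision tree that identifies its group, and this group has law $D$. So the element costs at least $\operatorname{opt}(D)$ comparisons on average. Therefore

$$\mathrm E(P_n)\ge(n+1-N)\gamma(\sigma)\ge(n+1)\gamma(\sigma)-k(k+1).$$

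Suppose that all permitted schemes satisfy $\alpha(\sigma)\ge\alpha$. By (6) and induction on $n$, the total cost is at least $\alpha h(n+1)-K(n+1)+k(k+1)$, where $K$ is chosen to cover the base cases. In the induction step the constant $k(k+1)$ is gained at least twice and lost once. This proves the lower bound in (a) and, by (5), also (b).

For the upper bound we use the counting strategy of [1, 2, 5]. It classifies the next element with a tree that is optimal for the weights $\sigma_i+{}$(number of elements classified into group $i$ so far). After $j$ classifications, the normalized weights $\hat D$ are the conditional mean of $D$, and the conditional variances are $O(1/(j+1))$. The next element therefore has average cost

$$\mathrm E(\operatorname{opt}(\hat D))\le\gamma(\sigma)+s\,\mathrm E\|\hat D-D\|_1=\gamma(\sigma)+O\big((j+1)^{-1/2}\big).$$

Thus $\mathrm E(P_n)\le(n+1)\gamma(\sigma)+A\sqrt{n+1}$ for a constant $A$. By Jensen's inequality, $\sum_i\mathrm E\sqrt{n_i+1}\ge(1+\delta)\sqrt{n+1}$, where $\delta=\sum_i\mathrm E\sqrt{D_i}-1>0$. Induction with (6) now bounds the total cost by $\alpha(\sigma)h(n+1)+K(n+1)-(A/\delta)\sqrt{n+1}$, for large enough $K$. ∎

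From now on $N=k+1$. With one pivot we have $\gamma=1$. Since $h$ is strictly convex, (3) is then largest for the median, where it equals $\mu_k$. We define the *redundancy* of a scheme, and a threshold for it, by

$$R(\sigma)=L\gamma(\sigma)-\eta(\sigma),\qquad\tau=L/\mu_k-1.$$

Then

$$\alpha(\sigma)>1/\mu_k\iff R(\sigma)>\tau\,\eta(\sigma).\tag{7}$$

With $r=\lfloor N/2\rfloor$ we have

$$L-\mu_k=\sum_{j\ge r}\frac1{(2j+1)(2j+2)}<\sum_{j\ge r}\Big(\frac1{4j+1}-\frac1{4j+5}\Big)=\frac1{4r+1},$$

and hence

$$\tau<\frac1{(4r+1)L-1}\le\frac1{2LN-L-1}.\tag{8}$$

## 3. Analyzing the Redundancy

Let $\kappa(z)=z-1+e^{-z}$. This function is convex and has its minimum $0$ at $z=0$. Put

$$f_d(x)=x\,\kappa(\ln(2^dx))=x\ln(2^dx)-x+2^{-d},\qquad\varphi(x)=\min_{d\ge1}f_d(x).$$

The leaf depths $d_i$ of an optimal tree satisfy $\sum_i2^{-d_i}=1$. Therefore

$$R(\sigma)=\mathrm E\Big(\sum_if_{d_i}(D_i)\Big)\ge\sum_i\mathrm E(\varphi(D_i)).\tag{9}$$

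Moreover, $\varphi(x)\ge x\,\psi(-\ln x)$ for the $L$-periodic function

$$\psi(y)=\min_{d\in\mathbb Z}\kappa(dL-y).$$

Studying redundancy through periodic functions is a familiar idea in source coding [11]. The mean of $\psi$, about $0.0287$ when expressed in bits, is known there as the typical redundancy of Huffman codes on large alphabets [10]. We need explicit bounds that also hold when the phase is far from uniform.

Let $\omega=2\pi/L=9.0647\ldots$ and $c_0=0.99/\omega^2$, so that $200c_0>2.409$. For $Y$ as in (2) we have $\mathrm E(e^{i\omega Y})=\prod_{j=t+1}^N(1-i\omega/j)^{-1}=\chi e^{i\theta}$, where

$$\chi=\prod_{j=t+1}^N\Big(1+\frac{\omega^2}{j^2}\Big)^{-1/2},\qquad\theta=\sum_{j=t+1}^N\arctan\frac\omega j.$$

Note that $\chi$ increases with $t$.

**Lemma 3.1.** *For $1\le t<N$,*

$$\mathrm E(\psi(Y))\ge c_0(1-\chi\cos\theta),\tag{10}$$

$$\mathrm E(\psi(Y))\ge0.01993-0.04004\,\chi.\tag{11}$$

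*If $t\ge7$, then*

$$\ln\frac1\chi\ge41.08\Big(\frac1{t+3}-\frac1{N+3}\Big).\tag{12}$$

*Proof.* For (10) it suffices to show that $\kappa(z)\ge c_0(1-\cos\omega z)$ for all real $z$. For $|u|\le\pi$ we have

$$1-\cos u\le\frac{u^2}2-\frac{u^4}{24}+\frac{u^6}{720}\le\frac{u^2}2-\frac{u^4}{36}.$$

So for $|z|\le L/2$,

$$c_0(1-\cos\omega z)\le\frac{z^2}2(0.99-4.5z^2)\le\frac{z^2}2\Big(1-\frac z3\Big)\le\kappa(z).$$

The middle step holds because $4.5z^2-z/3+0.01$ has negative discriminant. In particular $\kappa(\pm L/2)\ge2c_0$, and monotonicity settles the range $|z|>L/2$.

For (11), let $z_0=-\ln(2L)$. Then $\kappa(z_0)=\kappa(z_0+L)$, so $\psi(-z)$ is the periodic continuation of $\kappa$ from $[z_0,z_0+L]$. Its mean is $z_0+L/2>0.01993$. Integration by parts shows that its Fourier coefficient at the frequency $\nu=r\omega$, for an integer $r\ne0$, is

$$-\frac{e^{-i\nu z_0}}{i\nu(1+i\nu)}.$$

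The absolute values of these coefficients sum to at most $2\zeta(2)/\omega^2=L^2/12<0.04004$. Since $|\mathrm E(e^{ir\omega Y})|\le\chi$ for all $r\ne0$, we obtain (11).

Finally, $\ln(1+x)\ge2x/(2+x)$ for $x\ge0$, and $\omega^2/2=41.084\ldots$. For $j\ge8$ this gives

$$\frac12\ln\Big(1+\frac{\omega^2}{j^2}\Big)\ge\frac{\omega^2/2}{j^2+\omega^2/2}\ge\frac{41.08}{(j+2)(j+3)}.$$

Summing over $j$ proves (12). ∎

## 4. The Optimal Algorithm for Large Samples

Throughout this section $N\ge200$. By (8) we then have $\tau<0.726/N$. For $1\le t<N$ let $X\sim\operatorname{Beta}(t,N-t)$, and put

$$p=t/N,\qquad m=H_N-H_t,\qquad\Delta(t)=N\,\mathrm E(\varphi(X))-0.726\,pm.$$

By (3) and (9),

$$N\big(R(\sigma)-\tau\eta(\sigma)\big)\ge\sum_i\Delta(\sigma_i).\tag{13}$$

We call a group with $\sigma_i=t$ *light* if $p\le0.44$, and *heavy* otherwise. We show that light groups contribute a surplus to (13), and that a heavy group causes at most a small deficit.

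**Lemma 4.1.** *If $p\le0.44$, then $\Delta(t)\ge0.013\,p$.*

*Proof.* By (2) it suffices to show

$$N\,\mathrm E(\psi(Y))\ge0.726\,m+0.013.\tag{14}$$

We use $m\le\ln(1/p)$ and distinguish four cases.

*Case 1: $t\le10$.* Applying (12) with $t=10$ gives $\chi\le e^{-2.957}<0.052$. So $\mathrm E(\psi(Y))>0.0178$ by (11). The right-hand side of (14), divided by $N$, is at most $(0.726(H_N-1)+0.013)/N$. This expression decreases in $N$ and is less than $0.0178$ at $N=200$.

*Case 2: $t\ge10$ and $p\le0.05$.* By (12),

$$\ln\frac1\chi\ge\frac{41.08\,(1-p)}{t\,(1+3/t)(1+3/N)}\ge\frac{29.57}t.$$

The function $t(1-e^{-29.57/t})$ is increasing, so (10) gives $t\,\mathrm E(\psi(Y))\ge9.48c_0>0.114$. On the other hand,

$$p(0.726m+0.013)\le0.05\,(0.726\ln20+0.013)<0.11.$$

Dividing by $p$ yields (14).

*Case 3: $0.05\le p\le0.28$.* Put $u=\ln(1/p)$ and $\ell=0.2023(1-p)/(p+0.015)$. By (12) we have $\ln(1/\chi)\ge200\ell/N$. Concavity of $1-e^{-x}$ gives $N(1-\chi)\ge200(1-e^{-\ell})$. From $\coth x\le1/x+x/3$ we get

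$$\frac u{1-e^{-\ell}}\le\frac u\ell+\frac u2+\frac{u\ell}{12}.$$

The right-hand side is convex in $u$. Indeed, $u/\ell$ is a positive combination of $u/(e^u-1)$ and $u$, and $\ell$ is positive, increasing and convex in $u$ as long as $p\ge0.015$. At the endpoints $p=0.28$ and $p=0.05$ the right-hand side equals $3.267\ldots$ and $3.249\ldots$. So it is below $3.27$ throughout. Now (10) and $u>1.27$ give

$$N\,\mathrm E(\psi(Y))\ge\frac{2.409}{3.27}\,u\ge0.726\,u+0.013.$$

*Case 4: $0.28\le p\le0.44$.* Here $t\ge56$. From $x-x^3/3\le\arctan x\le x$ and (1) we get

$$2\pi+1<\omega\ln\frac{201}{89}-\frac{\omega^3}{6\cdot56^2}\le\theta\le\omega\ln\frac1{0.28}<4\pi-1.$$

So (10) gives $N\,\mathrm E(\psi(Y))\ge2.409(1-\cos1)>1.1$. The right-hand side of (14) is below $0.94$. ∎

**Lemma 4.2.** *If $p>0.44$, then $\Delta(t)\ge-0.005$. If $p\ge0.51$, then $\Delta(t)\ge0$.*

*Proof.* Let $x_1=1/(4L)=0.36067\ldots$. For $d\ge1$, the affine function $f_1(x)-f_d(x)=\frac12-2^{-d}-(d-1)Lx$ is nonincreasing, at most $\frac12$ at $0$, and at most $0$ at $x_1$. Hence

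$$\varphi(x)\ge f_1(x)-2L(x_1-x)^+.$$

Put $v=\frac12-p$, so that $v<0.06$. We treat the two terms separately.

For the first term, (2) gives $N\,\mathrm E(f_1(X))=Nf_1(p)+t(\ln(1/p)-m)$. By (1), the inequality $\ln x\ge1-1/x$, and $t\ge89$,

$$t\Big(\ln\frac1p-m\Big)\ge t\ln\frac{N(2t+1)}{t(2N+1)}\ge\frac{t(1-p)}{2t+1}\ge0.497\Big(\frac12+v\Big).$$

By concavity, $pm\le p\ln(1/p)\le L/2+(1-L)v$. Together these estimates show

$$\Delta(t)\ge Nf_1(p)-0.0032-0.275(-v)^+-\Lambda,\qquad\text{where }\Lambda=2LN\,\mathrm E\big((x_1-X)^+\big).$$

The function $f_1$ and its derivative vanish at $\frac12$, and $f_1''(x)=1/x$. So $Nf_1(p)\ge200v^2$ for $v\ge0$, and $Nf_1(p)\ge100v^2$ for $v<0$.

For the second term, let $\delta=p-x_1>0.1393-v$. We use (4), the inequality $y^+\le e^{\lambda y-1}/\lambda$ with $\lambda=4\delta$, and Hoeffding's bound $\mathrm E(e^{\lambda(\operatorname{Bin}(N,x)-Nx)})\le e^{N\lambda^2/8}$ from [7]. They give

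$$\Lambda\le\frac{L\,e^{-2N\delta^2}}{2e\delta}\le\Lambda_0(v):=\frac{0.128\,e^{-400(0.1393-v)^2}}{0.1393-v}.$$

The function $\Lambda_0$ is increasing, and

$$\Lambda_0(0.06)<0.131<200\cdot0.026^2,\qquad\Lambda_0(0.026)<0.0067<200\cdot0.006^2,\qquad\Lambda_0(0.006)<0.0008.$$

Thus $\Lambda\le200v^2$ for $v\ge0.006$, and $\Lambda<0.0008$ for $v\le0.006$.

For $v\ge0$ we conclude that $\Delta(t)\ge-0.004$. For $v<0$ we conclude that $\Delta(t)\ge100v^2-0.275|v|-0.004$. This is always at least $-0.005$, and it is positive for $|v|\ge0.01$. ∎

**Theorem 4.3.** *Let $k\ge199$. Every scheme of sample size $k$ with at least two pivots has $\alpha(\sigma)>1/\mu_k$. Consequently, the least average comparison count of a $k$-algorithm is*

$$\frac{n\ln n}{\mu_k}+O(n),$$

*and median-of-$k$ quicksort attains it.*

*Proof.* By (7) we have to show $R(\sigma)>\tau\eta(\sigma)$. There are at least three groups, and at most two of them are heavy.

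Suppose that no group is heavy, or that exactly one is heavy and has $p\ge0.51$. Then the sum in (13) is positive by Lemmas 4.1 and 4.2. If exactly one group is heavy and has $p<0.51$, the sum is at least $0.013\cdot0.49-0.005>0$.

Now suppose that two groups are heavy. For each of them, Hoeffding's inequality gives

$$\Pr(D_i<0.38)=\Pr\big(\operatorname{Bin}(N-1,0.38)\ge\sigma_i\big)\le e^{-2\cdot199\cdot0.06^2}<0.24.$$

So with probability at least $0.52$ both intervals have length at least $0.38$. A tree with three or more leaves has at most one leaf of depth 1. For $d\ge2$ and $x\ge0.38$ we have $f_d(x)\ge0.38\,\kappa(\ln1.52)>0.029$. Since all $f_d$ are nonnegative, the equality in (9) gives $R(\sigma)>0.015$.

On the other hand, both heavy groups have $m\le\ln(1/0.44)<0.83$, and the values $p$ of the light groups sum to less than $0.12$. By (3),

$$\tau\eta(\sigma)\le\frac{0.726}N\big(0.83+0.12(H_N-1)\big)<0.006.$$

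This proves the first statement. The median is the best single pivot, so $\alpha_k^*=1/\mu_k$. Theorem 2.1 gives the second statement. ∎

## 5. Two Pivots and Arbitrary Sample Sizes

### 5.1 A Formula for the Optimal Cost

Let $\sigma=(a,b,c)$ and $M=a+c$. As in [1], we have $\operatorname{opt}(D)=1+D_1+\min(D_0,D_2)$. The ratio $B=D_0/(D_0+D_2)$ has law $\operatorname{Beta}(a,c)$ and is independent of $D_1$. Define

$$T(a,M)=\mathrm E\big((a-\operatorname{Bin}(M,\tfrac12))^+\big)=2^{-M}\sum_{j<a}(a-j)\binom Mj.$$

By (4), $M\,\mathrm E((B-\frac12)^+)=T(a,M)$. Hence $M\,\mathrm E(\min(B,1-B))=a-2T(a,M)$, and

$$\alpha(a,b,c)=\frac{N+b+a-2T(a,M)}{h(N)-h(a)-h(b)-h(c)}.\tag{15}$$

For tertiles the numerator gives $\gamma(a,a,a)=\frac53-\frac13\binom{2a}a4^{-a}$. This is a closed form for the partitioning cost left as a sum in [1, Section 7.2].

Table 1 lists values of (15) for which two pivots beat the median.

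| $k$ | $\sigma$ | $\alpha(\sigma)$ | $1/\mu_k$ |
|---|---|---|---|
| 2 | (1,1,1) | 1.8000 | 2.0000 |
| 4 | (2,1,2) | 1.6415 | 1.7143 |
| 6 | (2,2,3) | 1.5883 | 1.6216 |
| 7 | (3,2,3) | 1.5579 | 1.5760 |
| 9 | (3,3,4) | 1.5474 | 1.5489 |
| 11 | (4,3,5) | 1.5239 | 1.5309 |
| 13 | (5,4,5) | 1.5165 | 1.5181 |
| 15 | (6,4,6) | 1.5067 | 1.5086 |
| 18 | (7,5,7) | 1.4999 | 1.5012 |

*Table 1. Dual-pivot schemes that beat median-of-$k$. Values are rounded to four places.*

For $k=4$ and $k=6$ these schemes also beat the use of all $k$ sample elements as pivots, which gives $1.6513$ and $1.5941$ according to [5].

### 5.2 Splitting the Redundancy

For $0<x<1$ and positive integers $i,j$ let

$$K_x(i,j)=h(i)+h(j)-h(i+j)-i\ln x-j\ln(1-x).$$

We use the expansion

$$h(n)=n\ln n+\gamma_{\mathrm E}\,n+\frac12-\frac{\vartheta_n}{12n},\qquad0<\vartheta_n<1,\tag{16}$$

where $\gamma_{\mathrm E}$ is Euler's constant. Pinsker's inequality states that $q\ln\frac qx+(1-q)\ln\frac{1-q}{1-x}\ge2(q-x)^2$. Together they give

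$$K_x(i,j)\ge2(i+j)\Big(\frac i{i+j}-x\Big)^2+\frac12-\frac1{12i}-\frac1{12j}.\tag{17}$$

Expanding the definitions shows that

$$N\,R(a,b,c)=K_{1/4}(b,M)+w(a,c),\qquad\text{where }w(a,c)=K_{1/3}(a,c)-2L\,T(a,M).\tag{18}$$

Equivalently,

$$\frac{w(a,c)}M=\mathrm E\Big(L\min(B,1-B)+B\ln B+(1-B)\ln(1-B)+\ln\tfrac32\Big).\tag{19}$$

In particular, $w$ is symmetric. The first term in (18) is controlled by (17). The second term is the one affected by adaptivity.

**Lemma 5.1.** *We have $w(a,c)\ge0.3265\cdot\min(1,M/16)$.*

*Proof.* By symmetry we assume $a\le c$. For $M=16$ the values are as follows, with $w$ rounded down.

| $a$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $2^{16}\,T(a,16)$ | 1 | 18 | 155 | 852 | 3369 | 10254 | 25147 | 51480 |
| $w(a,16-a)$ | 3.86 | 2.30 | 1.31 | 0.72 | 0.42 | 0.3274 | 0.3265 | 0.3377 |

For $M<16$, the mixture property shows that (19) is an average of values $w(a',c')/16$ with $a'+c'=16$. This gives the claim. For $M\ge17$ we use induction on $M$.

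*Case 1: $3a\ge M+3$.* Let $P=\Pr(\operatorname{Bin}(M-1,\frac12)\le a-1)$ and $x=2^P$. Then $P\le\frac12$, so $1\le x\le\sqrt2$. Conditioning on one trial gives

$$T(a,M)=T(a-1,M-1)+\frac P2=T(a,M-1)-\frac P2.$$

Hence

$$w(a,c)-w(a-1,c)=H_{a-1}-H_{M-1}+\ln(3/x),$$

$$w(a,c)-w(a,c-1)=H_{c-1}-H_{M-1}+\ln(3x/2).$$

If either difference is nonnegative, we are done by induction. Suppose that both are negative, and put $Z=M-\frac12$. Then (1) yields

$$a-\frac12<\frac{Zx}3,\qquad c-\frac12<\frac{2Z}{3x}.$$

The first inequality and $3a\ge M+3$ imply $x>1+2/Z$. The function $x+2/x$ decreases on $[1,\sqrt2]$, so adding the two inequalities gives

$$Z-\frac12<\frac Z3\Big(x+\frac2x\Big)<Z+\frac23-\frac{4Z}{3(Z+2)}.$$

This forces $Z<14$, a contradiction.

*Case 2: $3a\le M+2$.* Here $c\ge11$, and (17) gives $K_{1/3}(a,c)\ge0.475$. For $a\ge5$ the constant terms in (17) suffice. For $a\le4$ the quadratic term exceeds $0.3$.

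For $(a,M)=(7,19)$ we evaluate $w(7,12)=0.360\ldots$ directly. In all other cases we claim that $T(a,M)<0.105$. This implies $w(a,c)\ge0.475-0.21L>0.329$.

The function $T$ increases in $a$ and decreases in $M$. Moreover,

$$T(6,17)=\frac{13623}{2^{17}},\qquad T(7,20)=\frac{89940}{2^{20}},\qquad T(8,22)=\frac{437280}{2^{22}}$$

are all below $0.105$. This settles $a\le7$. For $a\ge8$ we have $M\ge3a-2$, so it remains to show that $T(a,3a-2)$ decreases in $a$. Let $P_j=\Pr(\operatorname{Bin}(3a-2,\frac12)\le j)$. Conditioning on three trials gives

$$8\big(T(a+1,3a+1)-T(a,3a-2)\big)=P_a-4P_{a-1}-P_{a-2}.$$

Since $\binom{3a-2}a<2\binom{3a-2}{a-1}$, we have $P_a<3P_{a-1}$, and the right-hand side is negative. ∎

### 5.3 Comparison with Median-of-$k$

**Theorem 5.2.** *Let $k\ge2$. If $k\in\{2,4,18\}$ or $6\le k\le16$, then some dual-pivot scheme of sample size $k$ has $\alpha(\sigma)<1/\mu_k$. For every other $k$, all dual-pivot schemes of sample size $k$ have $\alpha(\sigma)>1/\mu_k$.*

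*Proof.* Table 1 proves the first statement except for $k=8,10,12,14,16$. These values follow from (5), because $\mu_k=\mu_{k-1}$ for even $k$.

For $k=3$, the schemes up to reflection are $(1,1,2)$ and $(1,2,1)$. Their coefficients are $1.725$ and $1.95$, both above $1/\mu_3=12/7$. For $k=5$, the schemes are

$$(2,2,2),\ (2,1,3),\ (1,2,3),\ (1,1,4),\ (1,3,2),\ (1,4,1).$$

Their coefficients, rounded down, are $1.622$, $1.646$, $1.706$, $1.817$, $1.875$, and $2.404$. The first equals $185/114$, which exceeds $1/\mu_5=60/37$.

It remains to treat $N=18$ and $N\ge20$. By convexity of $h$, the entropy (3) is largest for a balanced triple, whose entries are all at least 6. So (16) gives $N\eta(\sigma)\le N\ln3-0.958$. The ratio $(N\ln3-0.958)/(2LN-L-1)$ decreases in $N$. Using the first bound in (8) for $N=18,20$ and the second for $N\ge21$, we get

$$N\tau\eta(\sigma)<\begin{cases}0.767&\text{if }N\in\{18,20\},\\0.807&\text{if }N\ge21.\end{cases}\tag{20}$$

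By (7), we have to show that $NR(\sigma)$ exceeds these bounds. From (17), (18), and Lemma 5.1,

$$NR(\sigma)\ge\frac{(3b-M)^2}{8N}+\frac12-\frac1{12b}-\frac1{12M}+0.3265\min\Big(1,\frac M{16}\Big).\tag{21}$$

Suppose that $M\ge16$. Then the first four terms of (21) sum to at least $0.4809$. For $b\ge6$ this holds without the quadratic term. For $b=5$ that term is at least $0.005$, and for $b\le4$ it is at least $0.09$. Thus $NR(\sigma)\ge0.8074$.

If $M\le11$, then $b/N\ge7/18$. The quadratic term is then at least $25/36$, and the right-hand side of (21) exceeds 1.

If $12\le M\le15$, the right-hand side of (21) increases in $b$ for $b\ge M/3$. So the following values, rounded down, cover all cases.

| $(b,M)$ | (6,12) | (5,13) | (7,13) | (4,14) | (6,14) | (3,15) | (5,15) | (6,15) |
|---|---|---|---|---|---|---|---|---|
| $N$ | 18 | 18 | 20 | 18 | 20 | 18 | 20 | 21 |
| bound | 0.97 | 0.769 | 1.14 | 0.786 | 0.86 | 1.02 | 0.783 | 0.84 |

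Only three of these values are below $0.807$. They belong to $N\in\{18,20\}$ and exceed $0.767$, as (20) requires. ∎

## 6. Using the Whole Sample as Pivots

Optimal $k$-pivot quicksort without sampling, as studied in [3, 5], is the scheme $(1,\dots,1)$ with $N=k+1$ entries. Let $\alpha_k$ be its coefficient. The coefficient of median-of-$k$ exceeds $1/\ln2$ by $\Theta(1/k)$. We now show that $\alpha_k$ converges much more slowly.

**Theorem 6.1.** *There is a Lipschitz continuous function $\rho$ of period 1, with $0.027\le\rho\le0.7$, such that*

$$\alpha_k=\frac1{\ln2}+\frac{\rho(\log_2k)+o(1)}{\ln k}\qquad(k\to\infty).$$

*Proof.* Let $g(N)=\gamma(1,\dots,1)$, with $N\ge2$ entries. We first show

$$g(N)\le g(N+1)\le g(N)+\frac2{N+1},\qquad g(2N)\le g(N)+1.\tag{22}$$

By the mixture property, merging a uniformly chosen pair of adjacent entries of a $\operatorname{Dir}(1^{N+1})$ vector gives a $\operatorname{Dir}(1^N)$ vector. Merging does not increase $\operatorname{opt}$, since we can delete the deeper of the two leaves. It decreases $\operatorname{opt}$ by at most the merged weight, since we can split the merged leaf again. This weight has mean $2/(N+1)$, which proves the first two inequalities. For the third, compare with the middle pivot first and use optimal trees on both sides.

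For $j\ge1$ and $x\in[0,1]$ put $u_j(x)=g(\lceil2^{j+x}\rceil)-j-x$. Since $\lceil2y\rceil\le2\lceil y\rceil$, (22) gives $u_{j+1}\le u_j$. The functions $u_j$ are uniformly bounded below, because $R\ge0$ and $\eta=H_N-1$. So they converge pointwise to a function $u$, and $u(0)=u(1)$.

Again by (22), $|u_j(x)-u_j(x')|\le|x-x'|+2^{1-j}$. Hence $u$ is Lipschitz continuous and the convergence is uniform. Extending $u$ periodically, we get

$$g(N)=\log_2N+u(\log_2N)+o(1).$$

Put $\rho=u+(1-\gamma_{\mathrm E})/L$. Then $R(1,\dots,1)/L=\rho(\log_2N)+o(1)$. The expansion follows from $\alpha_k=1/L+R/(L(H_N-1))$.

For the lower bound on $\rho$, apply (9), (2), and (11) with $t=1$. By (12) with $t=7$, we have $\chi<0.017$ for large $N$. Thus $R>0.0192$ and $R/L>0.027$.

For the upper bound, use a tree whose leaves lie on at most two adjacent levels. Its average leaf depth is at most $\log_2N+0.0861$ [8, Section 5.3.1]. So $u\le0.0861$ and $\rho\le0.7$. Both bounds extend to all arguments, because the numbers $\log_2N$ are dense modulo 1. ∎

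## 7. Conclusion and Open Questions

For every sample size $k\ge199$ we have found the least average comparison count of multi-pivot quicksort up to a linear term, with no restriction on the number of pivots. One pivot is best. For two pivots we have decided the comparison with median-of-$k$ for all $k$, and the last sample size at which two pivots win is 18.

Two questions are left open. The first is the least $k_0$ such that median-of-$k$ is optimal among all schemes for every $k\ge k_0$. We have shown $19\le k_0\le199$. Inequality (9) ignores the left-to-right order of the leaves, and a substantially better upper bound seems to require using that order. The second question concerns the function $\rho$ in Theorem 6.1. We have no explicit formula for it, and we have not decided whether it is constant.
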